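\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Radial symmetry for the critical $p$-Laplace equation]
{Radial symmetry for the critical $p$-Laplace equation in $\R^N$
by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Damascelli, Merch\'an, Montoro and Sciunzi proved that, for
$\frac{2N}{N+2}\le p<2$, every positive $\mathcal D^{1,p}(\R^N)$ solution of
\[
-\Delta_p u=u^{p^*-1}
\]
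is radial and strictly decreasing about a point. We give a short proof, valid
for all $1<p<N$. Beyond classical regularity theory, it needs the second
derivative test at a single point, an integration along rays, and Young's
inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $1<p<N$ and $p^*=\frac{Np}{N-p}$. This note is about weak solutions of the
problem
\begin{equation}\label{eq:p}
-\Delta_p u=u^{p^*-1}\ \text{ in }\R^N,\qquad u\ge0,\quad u\not\equiv0,\qquad
u\in\mathcal D^{1,p}(\R^N),
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$ and $\mathcal D^{1,p}(\R^N)$
consists of the functions in $L^{p^*}(\R^N)$ whose gradient is in $L^p(\R^N)$.

\begin{remark}\label{rem:reg}
The only results we use without proof are four classical facts about a solution
$u$ of \eqref{eq:p}.
\begin{itemize}
\item[(a)] $u\in L^\infty(\R^N)$ (\cite{Se,Tr}; see also \cite[Section 2]{Ve}).
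\item[(b)] For some $\alpha\in(0,1)$, the $C^{1,\alpha}$ norm of $u$ on any unit
ball is bounded in terms of $N$, $p$ and $\|u\|_{L^\infty(\R^N)}$
(\cite{Di,To}).
\item[(c)] $u>0$ in $\R^N$ (\cite{Va}).
\item[(d)] $u$ is smooth in the open set $\{\nabla u\neq0\}$, where the equation
is locally uniformly elliptic (\cite{GT}).
\end{itemize}
\end{remark}

By (a) and (b), $u$ and $\nabla u$ are uniformly continuous. Since they belong
to $L^{p^*}$ and $L^p$ respectively, they vanish at infinity. Thus
\begin{equation}\label{eq:standing}
0<u\in C^1(\R^N),\qquad u(x)+|\nabla u(x)|\to0\quad\text{as }|x|\to\infty .
\end{equation}

For $p=2$, the symmetry of solutions goes back to Obata \cite{Ob}, Gidas, Ni and
Nirenberg \cite{GNN}, and Caffarelli, Gidas and Spruck \cite{CGS}. For $p\neq2$
there is no Kelvin transform, and the operator is singular or degenerate at the
critical points of $u$. Three methods have been developed for this case.

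The first is the method of moving planes. With it, Damascelli, Merch\'an,
Montoro and Sciunzi \cite{DMMS} proved radial symmetry for
$\frac{2N}{N+2}\le p<2$. Much of their work goes into excluding regions of local
symmetry bounded by critical points. V\'etois \cite{Ve} and Sciunzi \cite{Sc}
reached the remaining exponents by adding sharp asymptotic estimates.

The second descends from \cite{Ob} and from Serrin and Zou \cite{SZ}. An integral
identity forces a trace-free tensor built from $u^{-p/(N-p)}$ to vanish; see
\cite{CFR,CMR,Ou,SW}, and \cite[Sections 5 and 6]{ACG} for a concise finite
energy version. The identity has to be justified across the critical set, which
takes second order regularity, and its cut-off terms have to be estimated at
infinity.

The third is due to Zhang \cite{Zh}, who removed the energy assumption
altogether. A weak Bochner identity, a nonlinear Kato inequality and the maximum
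principle give a sharp gradient bound for bounded solutions. The bound is then
turned into an equality by a tangent analysis at the maximum point of $u$, a
barrier on a punctured ball and a propagation argument. Le \cite{Le} extended
this to anisotropic operators. He, Sun and Wang \cite{HSW} treated manifolds;
they derive the bound from a Cheng--Yau type estimate and Moser iteration, and
conclude with the integral identity.

\medskip

Our aim is a simpler proof of the main theorem of \cite{DMMS}. The restriction on
$p$ plays no role in it, and the explicit form of $u$ comes out with no appeal to
the classification of radial solutions. Set
\[
p'=\frac p{p-1},\qquad \sigma=\frac p{N-p},\qquad q=(N-1)\sigma,\qquad
b=(q-1)N^{-p'},
\]
so that
\begin{equation}\label{eq:exp}
p^*=N\sigma=q+\sigma=p(\sigma+1)=p'(q-1),
\end{equation}
and let
\[
U(x)=\big(1+b|x|^{p'}\big)^{-1/\sigma}
\]
be the Aubin--Talenti function of height one.

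\begin{theorem}\label{thm:main}
Let $1<p<N$ and let $u$ be a solution of \eqref{eq:p}. Then there are
$x_0\in\R^N$ and $m>0$ such that
\[
u(x)=m\,U\big(m^{\sigma}(x-x_0)\big).
\]
In particular $u(x)=v(|x-x_0|)$ for a positive function $v\in C^1([0,\infty))$
with $v'<0$ on $(0,\infty)$, and $u$ has no critical point other than $x_0$.
\end{theorem}

The proof runs as follows. Normalize $u(0)=\max u=1$ and consider
\begin{equation}\label{eq:P}
P=\frac1{p'}|\nabla u|^p+\frac1{p^*}u^{p^*}.
\end{equation}
We show that $p^*P\le u^q$, a relation that $U$ satisfies with equality.
Integration along rays gives $u\ge U$, and Picone's inequality shows that a
solution lying above $U$ equals $U$.

The ingredients have the following sources. The function $P$ is that of Modica
\cite{Mo} and of Caffarelli, Garofalo and Seg\`ala \cite{CGSe}. Comparing a
gradient with that of a radial model, level by level, is an idea of Kr\"oger
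\cite{Kr}. The bound $p^*P\le u^q$, written for $u^{-\sigma}$, is Zhang's
\cite{Zh}, and so is the idea of proving it by a maximum principle with an
auxiliary function of $u$. Our auxiliary function has the same shape as the one
in \cite[Lemma 3.1]{HSW}. Integration of the bound followed by Picone's
inequality appears, in quantitative form, in \cite[Proposition 4.1]{HSW} as a step
towards a Harnack inequality. Sharp gradient bounds are also the subject of the
very recent preprints \cite{X1,X2}, which we have not been able to compare in
detail.

The papers \cite{Zh,Le,HSW} prove more than Theorem \ref{thm:main}. Our
contribution is to show that for \eqref{eq:p} almost all of their machinery can be
left out. We work with $u$ and $P$ themselves, which tend to zero, and use an
auxiliary function that stays above $1$. If the bound failed, a certain function
would then attain a maximum, necessarily at a point where $\nabla u\ne0$. There
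the first derivative test supplies one eigenvalue of
$D(|\nabla u|^{p-2}\nabla u)$, the equation supplies the sum of the others, and
the second derivative test gives a contradiction. The critical set is never
studied. We need no comparison principle, no second order estimate, no rate of
decay for $u$ or $\nabla u$, no bound for $|\nabla u|/u$, and no rigidity argument
for a tensor.

Section \ref{sec:bound} contains the gradient bound, and Section \ref{sec:proof}
deduces Theorem \ref{thm:main} from it.

\section{Gradient bound for solutions}\label{sec:bound}

\begin{definition}
A function $u\in\mathcal D^{1,p}(\R^N)$ with $u\ge0$ and $u\not\equiv0$ solves
\eqref{eq:p} if
\begin{equation}\label{eq:weak}
\int_{\R^N}|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\,dx
=\int_{\R^N}u^{p^*-1}\phi\,dx\qquad\text{for all }\phi\in C_c^\infty(\R^N).
\end{equation}
\end{definition}

By mollification, \eqref{eq:weak} then holds for every compactly supported
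Lipschitz function $\phi$. From now on $u$ is a solution, $P$ is given by
\eqref{eq:P}, and $f=u^{p^*-1}$.

\begin{lemma}[Second derivative test]\label{lem:test}
Let $\nabla u(\bar x)\neq0$ and let $\Phi$ be of class $C^2$ near $u(\bar x)$. If
$P-\Phi(u)$ has a local maximum at $\bar x$, then at that point
\begin{equation}\label{eq:test}
|\nabla u|^p\,\Phi''(u)\ \ge\ \frac N{N-1}\,\Phi'(u)^2-f\,\Phi'(u).
\end{equation}
\end{lemma}

\begin{proof}
We compute near $\bar x$, where $u$ is smooth. Put $\psi=P-\Phi(u)$ and
\[
X=|\nabla u|^{p-2}\nabla u,\qquad
A=|\nabla u|^{p-2}\Big(I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Big),
\qquad M=(\partial_jX_i)_{ij}=A\,D^2u .
\]
The matrix $A$ is symmetric and positive definite, and $A\nabla u=(p-1)X$. The
equation reads $\dv X=\tr M=-f$. Since
$\nabla\psi=(p-1)D^2u\,X+(f-\Phi')\nabla u$, we have
\begin{equation}\label{eq:grad}
\nabla\psi=M^{T}\nabla u+(f-\Phi')\nabla u,\qquad
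\frac{A\nabla\psi}{p-1}=MX+(f-\Phi')X .
\end{equation}
Moreover $\dv(MX)=\tr(M^2)+X\cdot\nabla(\dv X)=\tr(M^2)-X\cdot\nabla f$. Taking
the divergence of the second identity in \eqref{eq:grad}, we find
\begin{equation}\label{eq:div}
\frac{\dv(A\nabla\psi)}{p-1}=\tr(M^2)-f^2+f\Phi'-|\nabla u|^p\,\Phi''.
\end{equation}

At $\bar x$ we have $\nabla\psi=0$ and $D^2\psi\le0$, so the left side of
\eqref{eq:div} is nonpositive. The eigenvalues of $M$ are real, because $M$ is
similar to the symmetric matrix $A^{1/2}D^2u\,A^{1/2}$. By the first identity in
\eqref{eq:grad}, one of them is $\Phi'-f$. As $\tr M=-f$, the other $N-1$ add up
to $-\Phi'$, and the Cauchy--Schwarz inequality gives
\[
\tr(M^2)\ge(\Phi'-f)^2+\frac{(\Phi')^2}{N-1}.
\]
Inserting this in \eqref{eq:div} yields \eqref{eq:test}.
\end{proof}

\begin{proposition}[Gradient bound]\label{prop:bound}
If $u\le1$ in $\R^N$, then
\begin{equation}\label{eq:bound}
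p^*P=(q-1)|\nabla u|^p+u^{p^*}\le u^q\qquad\text{in }\R^N.
\end{equation}
\end{proposition}

\begin{proof}
The equality in \eqref{eq:bound} follows from \eqref{eq:exp}. Suppose that the
inequality fails. Then there is $\lambda>1$ such that $(p^*P)^{1/q}>\lambda u$
at some point.

\smallskip
\noindent\textbf{STEP 1} \emph{A function of $u$ touches $P$ from above at a
noncritical point.}

Define $K>0$ by $K\sigma(\lambda^q-1)=q-1$, and for $t>0$ let
\[
g(t)=e^{Kt^\sigma},\qquad h(t)=t\Big(1+\int_t^1\frac{g(s)}{s^2}\,ds\Big).
\]
Then $h-th'=g$, hence $th''=-g'$. Since $g\ge1$, we also have $h\ge1$ on $(0,1]$.
By \eqref{eq:standing}, the continuous function
\[
\frac{(p^*P)^{1/q}-\lambda u}{h(u)}
\]
therefore tends to $0$ at infinity. It is positive somewhere, so it attains a
maximum $\tau>0$ at some point $\bar x$. With $w(t)=\lambda t+\tau h(t)$, this
means that $p^*P\le w(u)^q$ in $\R^N$, with equality at $\bar x$.

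In the rest of the proof, functions of $x$ are evaluated at $\bar x$ and
functions of $t$ at $u(\bar x)$. The equality at $\bar x$ reads
\begin{equation}\label{eq:contact}
(q-1)|\nabla u|^p=w^q-uf .
\end{equation}
Here $w>\lambda u$ and $uf=u^{p^*}\le u^q$, so the right side exceeds
$(\lambda^q-1)u^q$. By the choice of $K$,
\begin{equation}\label{eq:large}
K\sigma|\nabla u|^p>u^q .
\end{equation}
In particular $\nabla u(\bar x)\neq0$.

\smallskip
\noindent\textbf{STEP 2} \emph{The second derivative test gives the opposite
inequality.}

Apply Lemma \ref{lem:test} with $\Phi=w^q/p^*$. Since $q/p^*=(N-1)/N$,
\[
\Phi'=\frac{N-1}N\,w^{q-1}w',\qquad
\Phi''=\frac{N-1}N\,w^{q-2}\big((q-1)(w')^2+ww''\big).
\]
After division by $\frac{N-1}Nw^{q-2}$, inequality \eqref{eq:test} becomes
\[
(q-1)|\nabla u|^p(w')^2+|\nabla u|^p\,ww''\ \ge\ w^q(w')^2-fww' .
\]
Substitute \eqref{eq:contact} in the first term. The terms $w^q(w')^2$ cancel,
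leaving
\[
-|\nabla u|^p\,ww''\ \le\ fw'\,(w-uw').
\]
Now $w-uw'=\tau g>0$ and $-uw''=\tau g'$. Multiplying by $u/(\tau w)$, we get
\[
|\nabla u|^p\,g'\ \le\ fg\,\frac{uw'}{w}\ <\ fg .
\]
Since $g'=K\sigma u^{\sigma-1}g$ and $f=u^{q+\sigma-1}$, this says that
$K\sigma|\nabla u|^p<u^q$, which contradicts \eqref{eq:large}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first check that $U$ solves the equation. By \eqref{eq:exp} we have
$bp'/\sigma=N^{-1/(p-1)}$, and differentiation gives
\[
|\nabla U|^{p-2}\nabla U=-\frac xN\,\big(1+b|x|^{p'}\big)^{-N/p'} .
\]
This is a $C^1$ vector field with divergence
$-(1+b|x|^{p'})^{-N/p'-1}=-U^{p^*-1}$. Also, $U^{p^*}=(1+b|x|^{p'})^{-N}$ is
integrable, because $p'>1$.

\begin{proof}[\underline{Proof of Theorem \ref{thm:main}}]
By \eqref{eq:standing}, $u$ attains its maximum $m>0$ at some point $x_0$. The
function $m^{-1}u(x_0+m^{-\sigma}x)$ again solves \eqref{eq:p}, since
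$p^*-p=p\sigma$. We may thus assume that $u(0)=\max u=1$, and we must show that
$u=U$.

\smallskip
\noindent\textbf{STEP 1} \emph{$u\ge U$ in $\R^N$.}

Let $z=u^{-\sigma}-1$, so that $z\ge0$ and $z(0)=0$. By \eqref{eq:exp} and
Proposition \ref{prop:bound},
\[
|\nabla z|^p=\sigma^pu^{-p^*}|\nabla u|^p\le\frac{\sigma^p}{q-1}\,z .
\]
Since $\sigma/p'=(q-1)/N$, it follows that for every $\varepsilon>0$
\[
\big|\nabla(z+\varepsilon)^{1/p'}\big|
=\frac{|\nabla z|}{p'(z+\varepsilon)^{1/p}}
\le\frac{(q-1)^{1/p'}}{N}=b^{1/p'} .
\]
Integrating along the segment from $0$ to $x$ and letting $\varepsilon\to0$, we
obtain $z(x)\le b|x|^{p'}$. This is the inequality $u(x)\ge U(x)$.

\smallskip
\noindent\textbf{STEP 2} \emph{$u=U$ in $\R^N$.}

We use Picone's argument, as in \cite{AH}. For $\varepsilon>0$, the function
$\varphi=(U-\varepsilon)^+$ is Lipschitz and has compact support. Put
$\theta=\varphi/u$ and take $\phi=\varphi^pu^{1-p}$ in \eqref{eq:weak}. Since
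$\nabla\phi=p\theta^{p-1}\nabla\varphi-(p-1)\theta^p\nabla u$,
\begin{align*}
\int_{\R^N}u^{p^*-p}\varphi^p\,dx
&\le\int_{\R^N}\Big(p\,(\theta|\nabla u|)^{p-1}|\nabla\varphi|
-(p-1)(\theta|\nabla u|)^p\Big)dx\\
&\le\int_{\R^N}|\nabla\varphi|^p\,dx=\int_{\R^N}U^{p^*-1}\varphi\,dx .
\end{align*}
The second inequality is Young's, and the equality is the equation for $U$ tested
with $\varphi$. As $\varepsilon\to0$, monotone convergence gives
\[
\int_{\R^N}u^{p^*-p}\,U^p\,dx\le\int_{\R^N}U^{p^*}\,dx<\infty .
\]
By Step 1, $u^{p^*-p}U^p\ge U^{p^*}$ at every point. These two continuous
functions must then coincide, so $u=U$.

\smallskip
Undoing the normalization, we find $u(x)=v(|x-x_0|)$ with
$v(r)=m\big(1+b(m^\sigma r)^{p'}\big)^{-1/\sigma}$. As $p'>1$, this function is
of class $C^1$ on $[0,\infty)$, and $v'(r)<0$ for every $r>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} W. Allegretto, Y. X. Huang, \emph{A Picone's identity for the
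$p$-Laplacian and applications}, Nonlinear Anal. 32 (1998), 819--830.

\bibitem{ACG} C. A. Antonini, G. Ciraolo, M. Gatti, \emph{On the anisotropic
critical $p$-Laplace equation: classification, decomposition, and stability
results}, arXiv:2604.13758.

\bibitem{CGSe} L. Caffarelli, N. Garofalo, F. Seg\`ala, \emph{A gradient bound for
entire solutions of quasi-linear equations and its consequences}, Comm. Pure Appl.
Math. 47 (1994), 1457--1473.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and
local behavior of semilinear elliptic equations with critical Sobolev growth},
Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CMR} G. Catino, D. D. Monticelli, A. Roncoroni, \emph{On the critical
$p$-Laplace equation}, Adv. Math. 433 (2023), 109331.

\bibitem{CFR} G. Ciraolo, A. Figalli, A. Roncoroni, \emph{Symmetry results for
critical anisotropic $p$-Laplacian equations in convex cones}, Geom. Funct. Anal.
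30 (2020), 770--803.

\bibitem{DMMS} L. Damascelli, S. Merch\'an, L. Montoro, B. Sciunzi, \emph{Radial
symmetry and applications for a problem involving the $-\Delta_p(\cdot)$ operator
and critical nonlinearity in $\R^N$}, Adv. Math. 265 (2014), 313--335.

\bibitem{Di} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak
solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry of positive
solutions of nonlinear elliptic equations in $\R^n$}, Adv. Math. Suppl. Stud. 7A
(1981), 369--402.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Springer, 2001.

\bibitem{HSW} J. He, L. Sun, Y. Wang, \emph{Rigidity for the critical $p$-Laplace
equation on Riemannian manifolds}, arXiv:2612.13249.

\bibitem{Kr} P. Kr\"oger, \emph{On the spectral gap for compact manifolds},
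J. Differential Geom. 36 (1992), 315--330.

\bibitem{Le} P. Le, \emph{Critical anisotropic $p$-Laplace equations without finite
energy: classification and a Schoen-type Harnack inequality}, arXiv:2610.00337.

\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for
nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{Ob} M. Obata, \emph{The conjectures on conformal transformations of
Riemannian manifolds}, J. Differential Geom. 6 (1971), 247--258.

\bibitem{Ou} Q. Ou, \emph{On the classification of entire solutions to the critical
$p$-Laplace equation}, arXiv:2210.05141.

\bibitem{Sc} B. Sciunzi, \emph{Classification of positive
$\mathcal D^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation in $\R^N$},
Adv. Math. 291 (2016), 12--23.

\bibitem{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear
equations}, Acta Math. 111 (1964), 247--302.

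\bibitem{SZ} J. Serrin, H. Zou, \emph{Cauchy--Liouville and universal boundedness
theorems for quasilinear elliptic equations and inequalities}, Acta Math. 189
(2002), 79--142.

\bibitem{SW} L. Sun, Y. Wang, \emph{Critical quasilinear equations on Riemannian
manifolds}, arXiv:2502.08495.

\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear
elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Tr} N. S. Trudinger, \emph{Remarks concerning the conformal deformation of
Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa 22 (1968),
265--274.

\bibitem{Va} J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear
elliptic equations}, Appl. Math. Optim. 12 (1984), 191--202.

\bibitem{Ve} J. V\'etois, \emph{A priori estimates and application to the symmetry
of solutions for critical $p$-Laplace equations}, J. Differential Equations 260
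(2016), 149--161.

\bibitem{Zh} Y. R.-Y. Zhang, \emph{Critical $p$-Laplace equations with monotone
coefficients: Liouville classification and a Schoen-type Harnack inequality},
arXiv:2608.09113.

\bibitem{X1} \emph{Sharp gradient bounds and conformal curvature comparison for
$p$-Laplace equations}, preprint, arXiv:2612.43407.

\bibitem{X2} \emph{Universal estimates and sharp gradient comparison for
subcritical $p$-Laplace equations on manifolds}, preprint, arXiv:2612.43489.

\end{thebibliography}

\end{document}
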